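\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,geometry,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}

\begin{document}
\title[Optimal range for the spherical maximal operator]{Rearrangement invariant optimal range for the local spherical maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs of rearrangement invariant spaces between which the local spherical maximal operator is bounded in $\R^d$, $d\ge3$, and construct its optimal range from a Hardy type operator. In the plane the same is done under a Boyd index condition. This gives the sharp Lorentz estimates at two vertices of the type set and answers a question of Beltran, Oberlin, Roncal, Seeger and Stovall.
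\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the optimal range, among rearrangement invariant (r.i.) spaces, of the local spherical maximal operator
$$
Mf(x)=\sup_{1\le t\le2}|A_tf(x)|,\qquad A_tf(x)=\int_{S^{d-1}}f(x-t\omega)\,d\sigma(\omega),
$$
where $d\ge2$ and $\sigma$ is the normalized surface measure.

By the theorems of Stein \cite{St} and Bourgain \cite{Bo}, $M$ is bounded on $L^u(\R^d)$ for $u>d'=d/(d-1)$. Schlag \cite{Sc} and Schlag and Sogge \cite{SS} showed that the pairs $(1/u,1/w)$ for which $M:L^u\to L^w$ is bounded form, up to the boundary, the quadrangle with vertices
$$
Q_1=(0,0),\quad Q_2=\Big(\frac1{d'},\frac1{d'}\Big),\quad Q_3=\Big(\frac1{d'},\frac1d\Big),\quad Q_4=\Big(\frac1p,\frac1q\Big).
$$
Here, and throughout the paper,
$$
p=\frac{d^2+1}{d(d-1)},\qquad q=\frac{d^2+1}{d-1}.
$$
Lee \cite{Lee} proved the restricted weak type at $Q_4$ and, for $d\ge3$, at $Q_3$. Beltran, Oberlin, Roncal, Seeger and Stovall \cite[after Theorem 1.2]{BORSS} left open the exact behavior of the variation operators of $A_t$ at these two vertices. They pointed out that, even for $M$, it was not known whether restricted strong type holds at $Q_3$, or whether Lee's estimate can be improved at $Q_4$. Very recently, Lee and Zhao \cite{LZ} proved the strong type at $Q_4$. As far as we know, the question at $Q_3$, the best Lorentz indices at $Q_4$ and the questions on the variation have remained open.

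We approach them by looking for the smallest r.i.\ space into which $M$ maps a given r.i.\ space $X$. For an operator $T$ of Hardy type, Soria and Tradacete \cite[Theorem 3.2]{ST} showed that this space has the norm
\begin{equation}\label{ST}
\sup_{g\downarrow}\frac{\int_0^\infty f^*(s)g(s)\,ds}{\|T'g\|_{X'}}.
\end{equation}
Their argument rests on the Hardy--Littlewood--P\'olya majorization $Tf\prec Tf^*$. We shall see that the construction applies to $M$ once this majorization is replaced by another one: $Mf$ is controlled by a Hardy type operator $H$ acting on \emph{disjoint pieces} of $f^*$, each piece being evaluated at a single point.

The operator $H$ is defined in Section~\ref{s2}, and Section~\ref{s3} contains the Fourier analytic estimates. The main results are in Section~\ref{s4}. Theorem~\ref{main} characterizes the boundedness of $M:X\to Y$, and Theorem~\ref{range} gives the optimal range $\mathfrak R[M,X]$. For $d\ge3$ nothing is assumed on $X$ or $Y$. For $d=2$ we assume that the upper Boyd index of $X$ is less than $1/2$.

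Section~\ref{s5} deals with Lorentz spaces. We obtain
\begin{align*}
\mathfrak R[M,L^{d',1}]&=L^{d'}\cap L^{d,d'}&&(d\ge3),\\
\mathfrak R[M,L^{p,r}]&=L^{p,r}\cap L^{q,r}&&(d\ge2,\ p\le r\le q),
\end{align*}
and determine all Lorentz estimates at these vertices. The first identity shows that $M$ is of restricted strong type at $Q_3$. The second one sharpens the theorem of Lee and Zhao, which we do not use, on both sides: $M:L^p\to L^{q,p}$ and $M:L^{p,q}\to L^q$. In Section~\ref{s6} the same bounds are proved for the variation operators.

Several ingredients have a history. Summing two-parameter estimates with off-diagonal decay goes back to Keel and Tao \cite{KT}. Obtaining Lorentz bounds from the near orthogonality of different extremal configurations is an idea of Christ \cite{Ch}; see also \cite{Sto}. Taking a space variable as the time in a Strichartz estimate is a familiar device for dispersive equations. Strichartz estimates with different exponents are also the tool in the endpoint bound for the half-wave maximal function in \cite{ALW}, a problem that is treated in \cite{LZ} as well.

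\section{Terminology}\label{s2}

Our reference for function spaces is \cite{BS}. We write $\mu_f(\eta)=|\{|f|>\eta\}|$, and $f^*$ for the decreasing rearrangement of $f$. An r.i.\ space $X$ is a rearrangement invariant Banach function space, with the Fatou property, which we identify with its representation on $\R^+$. Its associate space is $X'$. The dilations $D_af(s)=f^*(s/a)$ are bounded on $X$, and the upper Boyd index is $\overline\alpha_X=\lim_{a\to\infty}\log\|D_a\|_{X\to X}/\log a$. Functions on $\R^d$ are taken to be Borel. The constants $c$, $C$, and those implied by $\lesssim$, depend only on $d$ and on the exponents and spaces under consideration.

The \emph{disjoint sum} $\bigoplus_if_i$ is any function with distribution function $\sum_i\mu_{f_i}$. Note that $\mu_f\le a\mu_g$ if and only if $f^*\le D_ag$. Summing a geometric series, we get
\begin{equation}\label{lac}
\Big(\bigoplus_lf^*(s_l)\chi_{(0,s_l)}\Big)^*\le D_Cf\qquad\text{whenever } s_{l+1}\ge2^{1/d}s_l.
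\end{equation}

On the Lorentz space $L^{u,r}$, $1<u<\infty$, $1\le r\le\infty$, we use the functional
$$
\|f\|_{u,r}=\Big(\int_0^\infty\big(\eta\,\mu_f(\eta)^{1/u}\big)^r\,\frac{d\eta}\eta\Big)^{1/r},
$$
which is equivalent to an r.i.\ norm. For finite $r$ it is clear that
\begin{equation}\label{ul}
\Big\|\bigoplus f_i\Big\|_{u,r}^r\le\sum\|f_i\|_{u,r}^r\quad(r\le u),\qquad
\sum\|f_i\|_{u,r}^r\le\Big\|\bigoplus f_i\Big\|_{u,r}^r\quad(r\ge u).
\end{equation}
By Minkowski's inequality,
\begin{equation}\label{l1}
\sum\|f_i\|_{u,1}^u\le\Big\|\bigoplus f_i\Big\|_{u,1}^u.
\end{equation}

Set $\kappa=(d+1)/(d-1)$. We will use that $d'<p$ and
\begin{equation}\label{ids}
q=dp=d+\kappa,\qquad \frac\kappa p-\frac1q=\frac\kappa{d'}-\frac1d=1.
\end{equation}

\begin{definition}
For a bounded function $\phi$ and $0<t\le1$, let
$$
H\phi(t)=t^{-1/d}\int_0^{t^\kappa}\phi^*(s)s^{-1/d}\,ds+t^{-1/q}\sup_{t^\kappa\le s\le t^{1/d}}s^{1/p}\phi^*(s).
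$$
A system $\Sigma$ is an at most countable family of such pairs $(\phi_i,t_i)$. We put
$$
\phi_\Sigma=\bigoplus_i\phi_i,\qquad H_\Sigma=\bigoplus_iH\phi_i(t_i)\,\chi_{(0,t_i)},
$$
and
$$
\Phi(f,g)=\sup\Big\{\int_0^\infty H_\Sigma^*(s)g^*(s)\,ds:\ \phi_\Sigma^*\le f^*\Big\}.
$$
\end{definition}

\begin{lemma}\label{basic}
The following properties hold.
\begin{enumerate}[(i)]
\item If $t^\kappa\le s\le t^{1/d}$, then $H\chi_{(0,s)}(t)\ge s^{1/p}t^{-1/q}$. This bound equals $t$ for $s=t^\kappa$, and $1$ for $s=t^{1/d}$.
\item $H\phi(t)\lesssim t^{-1/d}\|\phi\|_{d',1}$ and $H\phi(t)\lesssim t^{-1/q}\|\phi\|_{p,\infty}$.
\item If $\phi_\Sigma^*\le f^*$ and $\big(\bigoplus c_i\chi_{(0,t_i)}\big)^*\le g^*$, then $\sum c_it_iH\phi_i(t_i)\le\Phi(f,g)$.
\item $\sum\Phi(f_k,g_k)\le\Phi\big(\bigoplus f_k,\bigoplus g_k\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ids},
$$
s^{1/p}t^{-1/q}=t\,(s/t^\kappa)^{1/p},\qquad s^{1/d'}t^{-1/d}=t\,(s/t^\kappa)^{1/d'}.
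$$
Since $1/p<1/d'$, (i) and (ii) follow by direct computation; in (i) with $s=t^\kappa$ one uses the integral term. Parts (iii) and (iv) are instances of the Hardy--Littlewood inequality, applied in (iv) to a union of systems.
\end{proof}

\section{Estimates on plates and tubes}\label{s3}

Splitting the usual Littlewood--Paley partition of unity in angle, we write
$$
1=\psi_0(\xi)+\sum_{\nu=1}^d\ \sum_{\lambda=1,2,4,\dots}\psi_\nu(\xi/\lambda).
$$
Here $\psi_0,\dots,\psi_d\in C_c^\infty$ and, for $\nu\ge1$, $\psi_\nu$ is supported where $1/2\le|\xi|\le2$ and $|\xi_\nu|\ge c_0|\xi|$, with $c_0=1/(2\sqrt d)$. Let $P_0$ and $P_{\lambda,\nu}$ be the corresponding Fourier multipliers. Since $M$ is bounded on $L^3$, every bounded $f$ with compact support satisfies
\begin{equation}\label{LP}
Mf\le M(P_0f)+\sum_{\nu,\lambda}M(P_{\lambda,\nu}f)\quad\text{a.e.}
\end{equation}
By symmetry it is enough to study $P_\lambda=P_{\lambda,1}$. We write $x=(x_1,x')\in\R\times\R^{d-1}$.

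We need two known estimates. If $\widehat f$ is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$ and $\lambda\ge1$, then
\begin{align}
\|Mf\|_2&\lesssim\lambda^{1-d/2}\|f\|_2,\label{L2}\\
\|Mf\|_w&\lesssim\lambda^{1/u-d/w}\|f\|_u,\label{Lee}
\end{align}
where $(u,w)=(2,2\kappa)$ if $d\ge3$, and $(u,w)=(8/3,24/5)$ if $d=2$. The first is the classical $L^2$ bound. The second follows from the Strichartz estimate if $d\ge3$ \cite{SS}, and is due to Lee \cite{Lee} if $d=2$; see also \cite[Proposition 2.1]{CLL}. In both cases
\begin{equation}\label{uw}
\kappa/w=1/u',\qquad w<q.
\end{equation}

\begin{lemma}\label{mixed}
If $2<a\le\infty$, $2\le b<\infty$ and $\frac2a+\frac{d-1}b=\frac{d-1}2$, then
$$
\|M(P_\lambda f)\|_{L^a_{x_1}L^b_{x'}}\lesssim\lambda^{\frac12-\frac1a-\frac{d-1}b}\|f\|_2.
$$
\end{lemma}

\begin{proof}
For $|\xi|\ge1/4$ we have $\widehat\sigma(\xi)=\sum_\pm e^{\pm i|\xi|}a_\pm(|\xi|)$, where $a_\pm$ are symbols of order $-(d-1)/2$. For $1\le t\le2$, the function $r\mapsto a_\pm(tr)$ agrees on $[\lambda/2,2\lambda]$ with the Fourier transform of a function whose $L^1(\R)$ norm is $O(\lambda^{-(d-1)/2})$. Hence
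$$
M(P_\lambda f)\lesssim\lambda^{-(d-1)/2}\sup_{t\in\R}|e^{it|D|}P_\lambda f|.
$$
By scaling, it suffices to show that $v(x,t)=e^{it|D|}P_1f(x)$ satisfies $\|v\|_{L^a_{x_1}L^b_{x'}L^\infty_t}\lesssim\|f\|_2$.

Let $U(x_1)f=v(x_1,\cdot,\cdot)$. On the support of $\psi_1$, the map $\xi\mapsto(\xi',|\xi|)$ is at most two-to-one, with Jacobian $|\xi_1|/|\xi|\ge c_0$. By Plancherel's theorem, the operators $U(x_1)$ are uniformly bounded from $L^2$ to $L^2_{x',t}$. The operator $U(x_1)U(y_1)^*$ is the convolution in $(x',t)$ with a multiple of
$$
\int e^{i((x_1-y_1)\xi_1+x'\cdot\xi'+t|\xi|)}|\psi_1(\xi)|^2\,d\xi.
$$
This is $O((1+|x_1-y_1|)^{-(d-1)/2})$, because the cone has $d-1$ nonvanishing principal curvatures. By \cite[Theorem 1.2]{KT}, these two bounds imply $\|v\|_{L^a_{x_1}L^b_{x',t}}\lesssim\|f\|_2$. Finally, $v$ has bounded frequency in $t$, so $\sup_t|v(x,t)|\lesssim\|v(x,\cdot)\|_b$ by Bernstein's inequality.
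\end{proof}

\begin{definition}
Let $\m=(m_1,m_2)$ and $\n=(n_1,n_2)$ be in $\mathbb Z^2$. A set $E$ is an $\m$-plate if its sections $\{y_1:(y_1,y')\in E\}$ have measure at most $2^{m_1}$, and are empty for $y'$ outside a set of measure at most $2^{m_2}$. A set $F$ is an $\n$-tube if its sections $\{x':(x_1,x')\in F\}$ have measure at most $2^{n_2}$, and are empty for $x_1$ outside a set of measure at most $2^{n_1}$. We put $|\m|=|m_1|+|m_2|$ and
$$
v(\m)=2^{m_1+m_2},\qquad \ell(\m)=(d-1)m_1-m_2,\qquad L\m=\Big(m_1-\frac{2m_2}{d-1},\ \ell(\m)\Big).
$$
\end{definition}

No regularity is required of plates and tubes. Observe that the linear map $L$ has determinant $1$.

\begin{lemma}\label{plate}
Let $E$ be an $\m$-plate, $\delta=2^{m_1}$, $A=2^{m_2}$ and $|f|\le\chi_E$. Then, for $1\le u\le\infty$,
$$
\|M(P_\lambda f)\|_\infty\lesssim A\min(1,\lambda\delta),\qquad
\|P_\lambda f\|_u\lesssim(\delta A)^{1/u}\min(1,\lambda\delta)^{1/u'}.
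$$
\end{lemma}

\begin{proof}
Let $k_\lambda$ be the kernel of $P_\lambda$. We have $\|k_\lambda\|_1\lesssim1$ and $\int\sup_{y_1}|k_\lambda(y)|\,dy'\lesssim\lambda$. Thus $\|P_\lambda f\|_\infty\lesssim\min(1,\lambda\delta)$ and $\|P_\lambda f\|_1\lesssim\delta A$, which gives the second estimate.

The first estimate follows if the kernel $K=k_\lambda*\sigma_t$ of $A_tP_\lambda$, $1\le t\le2$, satisfies
$$
\|K\|_\infty\lesssim\lambda,\qquad \sup_{y'}\int|K(y_1,y')|\,dy_1\lesssim1.
$$
The bound on the left holds because balls of radius $r$ have $\sigma_t$-measure $O(r^{d-1})$. For the other one, take a smooth function $0\le\zeta\le1$ on the sphere which equals $1$ for $|\omega_1|\ge c_0/2$ and vanishes for $|\omega_1|\le c_0/4$. The projection of $(\zeta\sigma)_t$ to the hyperplane $y_1=0$ has a bounded density, so this part of $\sigma_t$ contributes $O(\|k_\lambda\|_1)$. By nonstationary phase, $\psi_1(\xi/\lambda)\widehat{(1-\zeta)\sigma}(t\xi)$ and its derivatives are $O(\lambda^{-N})$ for every $N$. The remaining part of $K$ is therefore $O((1+|y|)^{-2})$.
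\end{proof}

The next result says that a plate interacts essentially with one frequency and one shape of tube.

\begin{proposition}\label{key}
There is $\varepsilon>0$ with the following properties. Let $E$ be an $\m$-plate and $|f|\le\chi_E$.
\begin{enumerate}[(i)]
\item If $F$ is an $\n$-tube, then
$$
\int_FM(P_\lambda f)\lesssim v(\m)^{1/p}v(\n)^{1/q'}\,2^{-\varepsilon|\n-L\m|}\,2^{-\varepsilon|m_1+\log_2\lambda|}.
$$
\item If $d\ge3$ and $|F|\le2^l$, then
$$
\int_FM(P_\lambda f)\lesssim\big(v(\m)2^l\big)^{1/d'}\,2^{-\varepsilon|l-\ell(\m)|}\,2^{-\varepsilon|m_1+\log_2\lambda|}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta=2^{m_1}$, $A=2^{m_2}$ and $z_0=\lambda\delta$.

\textit{(i)} Define $z_1,z_2$ by
$$
2^{n_1}=z_1\,\delta A^{-2/(d-1)},\qquad 2^{n_2}=z_2\,\delta^{d-1}A^{-1}.
$$
Then $(\log_2z_1,\log_2z_2)=\n-L\m$ and $v(\n)=z_1z_2\,\delta^dA^{-\kappa}$. Set
$$
J=\frac1{A\,v(\n)}\int_FM(P_\lambda f).
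$$
H\"older's inequality and Lemma~\ref{plate}, combined with \eqref{Lee} in the second line and with Lemma~\ref{mixed} in the third, give
\begin{align*}
J&\lesssim\min(1,z_0),\\
J&\lesssim z_0^{1/u-d/w}\min(1,z_0)^{1/u'}(z_1z_2)^{-1/w},\\
J&\lesssim z_0^{1/2-1/a-(d-1)/b}\,z_1^{-1/a}z_2^{-1/b}.
\end{align*}
The powers of $\delta$ cancel identically. Those of $A$ cancel by \eqref{uw} and by the relation between $a$ and $b$.

Consider the set $\Gamma$ of all $(\gamma_0,\gamma_1,\gamma_2)$ such that $J\lesssim z_0^{\gamma_0}z_1^{-\gamma_1}z_2^{-\gamma_2}$. Taking geometric means, we see that $\Gamma$ is convex. By the first two estimates, it contains the nondegenerate trapezoid with vertices
$$
(0,0,0),\quad V=(1,0,0),\quad \Big(1-\frac dw,\frac1w,\frac1w\Big),\quad W=\Big(\frac1u-\frac dw,\frac1w,\frac1w\Big),
$$
which lies in the plane $\gamma_1=\gamma_2$. The segment $VW$ is one of its diagonals and, by \eqref{uw} and \eqref{ids},
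$$
\Big(1-\frac wq\Big)V+\frac wq\,W=\Big(1-\frac{d+\kappa}q,\frac1q,\frac1q\Big)=\Big(0,\frac1q,\frac1q\Big).
$$
Since $w<q$, this point is in the relative interior of the trapezoid. Lemma~\ref{mixed} allows $a=b=2\kappa$, and hence also nearby pairs with $a<b$ and with $a>b$. So $\Gamma$ has points on both sides of the plane, and $(0,1/q,1/q)$ is interior to $\Gamma$. Consequently,
$$
J\lesssim(z_1z_2)^{-1/q}\prod_{k=0}^2\min(z_k,1/z_k)^\varepsilon.
$$
It remains to note that $A(z_1z_2)^{-1/q}=(\delta A)^{1/p}v(\n)^{-1/q}$, by \eqref{ids}.

\textit{(ii)} Now let $z=2^lA\delta^{1-d}=2^{l-\ell(\m)}$ and $J=(A2^l)^{-1}\int_FM(P_\lambda f)$. By Lemma~\ref{plate} and \eqref{L2},
$$
J\lesssim\min(1,z_0),\qquad J\lesssim z_0^{1-d/2}\min(1,z_0)^{1/2}z^{-1/2}.
$$
Thus $J\lesssim z_0^{\gamma_0}z^{-\gamma_1}$ for $(\gamma_0,\gamma_1)$ in the trapezoid with vertices
$$
(0,0),\quad(1,0),\quad\Big(\frac{3-d}2,\frac12\Big),\quad\Big(1-\frac d2,\frac12\Big).
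$$
As $d>2$, the point $(0,1/d)=(1-\frac2d)(1,0)+\frac2d(1-\frac d2,\frac12)$ is interior to it. We conclude as before, since $A2^lz^{-1/d}=(\delta A2^l)^{1/d'}$.
\end{proof}

Up to a null set, any bounded set $E$ is a disjoint union of plates. Indeed, for each $m_1$ collect the sections of $E$ whose measure lies in $(2^{m_1-1},2^{m_1}]$. If their union is not null, it is an $(m_1,m_2)$-plate; with the least possible $m_2$, its measure is at least $v(\m)/4$. We call $\mathcal S_1(E)$ the set of indices $\m$ obtained in this way. Similarly, a bounded set $F$ splits into tubes with distinct indices $\n\in\mathcal T_1(F)$. Using the coordinate $x_\nu$ in place of $x_1$, we define $\mathcal S_\nu(E)$ and $\mathcal T_\nu(F)$. Then
\begin{equation}\label{vol}
\sum_{\m\in\mathcal S_\nu(E)}v(\m)\le4|E|,\qquad\sum_{\n\in\mathcal T_\nu(F)}v(\n)\le4|F|.
\end{equation}

\begin{corollary}\label{sets}
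There is $\varepsilon>0$ such that, if $E$ and $F$ lie in a cube of side $5$ and $|f|\le\chi_E$, then
\begin{equation}\label{Q4}
\int_FMf\lesssim\sum_{\nu=1}^d\ \sum_{\m\in\mathcal S_\nu(E)}\ \sum_{\n\in\mathcal T_\nu(F)}v(\m)^{1/p}v(\n)^{1/q'}2^{-\varepsilon|\n-L\m|}.
\end{equation}
If moreover $d\ge3$ and $|F|\le2^l\le1$, then
\begin{equation}\label{Q3}
\int_FMf\lesssim\sum_{\nu=1}^d\ \sum_{\m\in\mathcal S_\nu(E)}\big(v(\m)2^l\big)^{1/d'}2^{-\varepsilon|l-\ell(\m)|}.
\end{equation}
\end{corollary}

\begin{proof}
Use \eqref{LP}. For each $\nu$, split $E$ into plates and, in the case of \eqref{Q4}, split $F$ into tubes. Then sum the estimates of Proposition~\ref{key} in $\lambda$. For the low frequencies we have $M(P_0f)\lesssim|E|$. The coordinates of $\m$ and $\n$ are bounded from above, so
$$
v(\m)v(\n)\lesssim v(\m)^{1/p}v(\n)^{1/q'}2^{-c(|\m|+|\n|)},\qquad v(\m)2^l\lesssim\big(v(\m)2^l\big)^{1/d'}2^{-c(|\m|+|l|)}.
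$$
These terms are admissible if $\varepsilon$ is small.
\end{proof}

\section{Rearrangement invariant optimal range for $M$}\label{sec-main}\label{s4}

We begin with the majorization that takes the place of $Tf\prec Tf^*$.

\begin{proposition}\label{upper}
Let $f,g\ge0$ be bounded, with compact support. If $d\ge3$, then
$$
\int g\,Mf\lesssim\Phi(D_Cf,D_Cg).
$$
If $d=2$ and $2/5<\alpha<1/2$, then
$$
\int g\,Mf\lesssim\sum_{h\ge0}2^{-\alpha h}\,\Phi(D_{C2^h}f,D_Cg).
$$
\end{proposition}

\begin{proof}
Tile $\R^d$ by unit cubes $Q$, and let $5Q$ be the concentric cube of side $5$. On $Q$ we have $Mf=M(f\chi_{5Q})$, and $\bigoplus_Qf\chi_{5Q}$ is equimeasurable with $D_{5^d}f$. By Lemma~\ref{basic}(iv), we may assume that $g$ is supported in $Q$ and $f$ in $5Q$. Put
\begin{align*}
E_j&=\{2^j<f\le2^{j+1}\},&S_j&=\mu_f(2^j),\\
F_i&=\{2^i<g\le2^{i+1}\},&T_i&=\mu_g(2^i)\le1.
\end{align*}
Discarding the null sets $E_j$ and $F_i$, we have
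$$
\int g\,Mf\le4\sum_{i,j}2^{i+j}\int_{F_i}M\chi_{E_j}=4(\mathrm I+\mathrm{II}+\mathrm{III}).
$$
Here I, II and III are the sums over the pairs with $S_j>T_i^{1/d}$, with $T_i^\kappa\le S_j\le T_i^{1/d}$, and with $S_j<T_i^\kappa$, respectively.

\medskip
\emph{The sum} I. For these pairs $2^j<f^*(T_i^{1/d})$. Since $M\chi_{E_j}\le1$,
$$
\mathrm I\le2\sum_i2^i|F_i|f^*(T_i^{1/d})\le2\int_0^1g^*(t)f^*(t^{1/d})\,dt\le2\sum_{l<0}2^lg^*(2^l)f^*(2^{l/d}).
$$
Take $\phi_l=f^*(2^{l/d})\chi_{(0,2^{l/d})}$, $t_l=2^l$ and $c_l=g^*(2^l)$. Lemma~\ref{basic}(i), (iii) and \eqref{lac} give $\mathrm I\lesssim\Phi(D_Cf,D_Cg)$.

\medskip
\emph{The sum} II. We apply \eqref{Q4} and fix $\nu$. Given $\m$ and $\n$, consider the pairs $(j,i)$ occurring in II for which $\m\in\mathcal S_\nu(E_j)$ and $\n\in\mathcal T_\nu(F_i)$. This set of pairs is closed under coordinatewise maxima. Indeed, if it contains $(j_1,i_1)$ and $(j_2,i_2)$, with $j_1\ge j_2$ and $i_1\le i_2$, then
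$$
T_{i_2}^\kappa\le T_{i_1}^\kappa\le S_{j_1}\le S_{j_2}\le T_{i_2}^{1/d},
$$
so it contains $(j_1,i_2)$. It is also bounded from above. If it is not empty, it therefore has a largest element $(j,i)$, and the sum of the weights over the set is at most $4\cdot2^{i+j}$.

Write $\n=\lfloor L\m\rfloor+\mathbf h$, with the integer part taken in each coordinate. Thanks to the factor $2^{-\varepsilon|\n-L\m|}$, it is enough to prove, uniformly in $\mathbf h\in\mathbb Z^2$, that
\begin{equation}\label{II}
\sum_{\m}2^{i+j}x^{1/p}y^{1/q'}\lesssim\Phi(D_Cf,D_Cg),\qquad x=\frac{v(\m)}4,\quad y=\frac{v(\n)}4.
\end{equation}
Now $\n$, $i$, $j$, $x$ and $y$ are functions of $\m$. Since $L$ is invertible, each $\n$ comes from a bounded number of indices $\m$. By \eqref{vol}, $x\le S_j\le1$ and $y\le T_i\le1$. Define
$$
s=\max(x,y^\kappa),\qquad t=\max(y,x^d),\qquad \phi=2^j\chi_{(0,s)},\qquad c=2^i.
$$
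Then $t\le1$ and $t^\kappa\le s\le t^{1/d}$. By Lemma~\ref{basic}(i),
$$
c\,t\,H\phi(t)\ge2^{i+j}s^{1/p}t^{1/q'}\ge2^{i+j}x^{1/p}y^{1/q'}.
$$
In view of Lemma~\ref{basic}(iii), \eqref{II} will follow if we show, for every integer $k$, that
$$
\sum_{\m:\,j\ge k}s\lesssim S_k,\qquad\sum_{\m:\,i\ge k}t\lesssim T_k.
$$
In the first sum, $\sum x\le\sum_{j\ge k}|E_j|=S_k$ by \eqref{vol}. All its terms have $T_i^\kappa\le S_j\le S_k$, and the sets $F_i$ with $T_i\le S_k^{1/\kappa}$ have total measure at most $S_k^{1/\kappa}$. Hence $\sum y^\kappa\le(\sum y)^\kappa\lesssim S_k$. In the second sum, $\sum y\lesssim T_k$. All its terms have $S_j\le T_k^{1/d}$, so in the same way $\sum x^d\le(\sum x)^d\le T_k$. This proves \eqref{II}.

\medskip
\emph{The sum} III. For fixed $j$, the function $g_j=\sum_{i:\,T_i^\kappa>S_j}2^i\chi_{F_i}$ is bounded both by $g$ and by $g^*(S_j^{1/\kappa})$. Thus
$$
g_j^*\le\sum_{l\le0:\ 2^{\kappa l}>S_j}g^*(2^{l-1})\chi_{(0,2^l)},
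$$
and the Hardy--Littlewood inequality yields
\begin{equation}\label{III}
\mathrm{III}\le\sum_{l\le0}g^*(2^{l-1})\sum_{j:\,S_j<2^{\kappa l}}2^j\sup_{F\subset Q,\ |F|\le2^l}\int_FM\chi_{E_j}.
\end{equation}
From now on we take $t_l=2^l$ and $c_l=g^*(2^{l-1})$, for $l\le0$. Then $\big(\bigoplus c_l\chi_{(0,t_l)}\big)^*\le D_Cg$.

Suppose that $d\ge3$. We insert \eqref{Q3} in \eqref{III}. Thanks to the factor $2^{-\varepsilon|l-\ell(\m)|}$, we may fix $\nu$ and $h=l-\ell(\m)$. Let $B_l$ be the set of pairs $(j,\m)$ such that $S_j<2^{\kappa l}$, $\m\in\mathcal S_\nu(E_j)$ and $\ell(\m)=l-h$. Put
$$
\phi_l=\bigoplus_{(j,\m)\in B_l}2^j\chi_{(0,v(\m)/4)}.
$$
The sets $B_l$ are disjoint. So, by \eqref{vol}, $(\bigoplus\phi_l)^*\le f^*$, and the support of $\phi_l$ has measure at most $t_l^\kappa$. For fixed $l$ and $j$, the numbers $v(\m)=2^{dm_1-\ell(\m)}$ are distinct powers of $2$, so the sum of the $v(\m)^{1/d'}$ is comparable to its largest term. Therefore
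$$
\sum_{(j,\m)\in B_l}2^jv(\m)^{1/d'}\lesssim\sum_j2^j|\{\phi_l\ge2^j\}|^{1/d'}\lesssim\int_0^\infty\phi_l^*(s)s^{-1/d}\,ds\le t_l^{1/d}H\phi_l(t_l).
$$
The part of \eqref{III} under consideration is thus at most a multiple of
$$
\sum_lc_l\,t_l^{1/d'}\,t_l^{1/d}H\phi_l(t_l)=\sum_lc_lt_lH\phi_l(t_l)\le\Phi(f,D_Cg).
$$

Suppose now that $d=2$, so that $\kappa=3$. The point $(\alpha,3\alpha-1)$ lies on the open edge $Q_3Q_4$, where $M$ is of strong type by \cite{Lee}. Hence the supremum in \eqref{III} is $O(S_j^\alpha2^{l(2-3\alpha)})$. If $2^{3l-h}<S_j\le2^{3l-h+1}$, then $2^j<f^*(2^{3l-h})$. Grouping the indices $j$ according to $h\ge1$, we get
$$
\mathrm{III}\lesssim\sum_{h\ge1}2^{-\alpha h}\sum_{l\le0}c_l\,t_l^2\,f^*(2^{3l-h}).
$$
Take $\phi_l=f^*(2^{3l-h})\chi_{(0,t_l^3)}$. By Lemma~\ref{basic}(i), (iii) and \eqref{lac}, the inner sum is at most $\Phi(D_{C2^h}f,D_Cg)$.
\end{proof}

For the converse we superpose the classical examples of Knapp and Stein.

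\begin{proposition}\label{lower}
For every system $\Sigma$ there is $f\ge0$ on $\R^d$ such that $f^*\le D_C\phi_\Sigma$ and $H_\Sigma^*\lesssim D_C(Mf)$.
\end{proposition}

\begin{proof}
Given a pair $(\phi,t)$, we will find $f\ge0$ with bounded support and $\mu_f\lesssim\mu_\phi$, such that $Mf\gtrsim H\phi(t)$ on a bounded set $F$ with $|F|\gtrsim t$. It then suffices to add translates of these functions placed far apart. We treat the two terms of $H\phi(t)$ separately, and use the construction for the larger one.

Let $t^\kappa\le s\le t^{1/d}$. Put $\theta=(s^d/t)^{1/(d^2+1)}$ and $\delta=s\theta^{1-d}$. Then $\delta\le\theta^2\le1$, $\delta^d\theta^{-d-1}=t$ and $\theta^{d-1}=s^{1/p}t^{-1/q}$. The sets
$$
E=\Big\{y:\Big||y|^2-\frac94\Big|\le7\delta,\ |y'|\le3\theta\Big\},\qquad F=\Big\{x:|x_1|\le\frac\delta{2\theta^2},\ |x'|\le\frac\delta\theta\Big\}
$$
satisfy $|E|\lesssim s$ and $|F|\approx t$. Let $x\in F$ and $r=3/2-x_1\in[1,2]$. If $\omega\in S^{d-1}$, $\omega_1\ge0$ and $|\omega'|\le\theta$, then
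$$
|x+r\omega|^2-\frac94=|x'|^2+2r\big(x'\cdot\omega'-x_1(1-\omega_1)\big),
$$
and it follows that $x+r\omega\in E$. Hence $f=\phi^*(s)\chi_E$ satisfies $Mf\gtrsim s^{1/p}t^{-1/q}\phi^*(s)$ on $F$. This takes care of the supremum.

For the integral, put $\theta=t^{1/(d-1)}$ and $F=\{x:1\le x_1\le3/2,\ |x'|\le\theta\}$, so that $|F|\approx t$. For $0<s\le t^\kappa$, let $\rho=(s/\theta)^{1/d}\le\theta$ and
$$
E_s=\{y:|y_1|\le2\theta\rho,\ |y'|\le\rho\},\qquad E_0=\emptyset.
$$
These sets increase with $s$, and $|E_s|=Cs$. If $x\in F$, then $1\le|x|\le2$. The sphere with center $x$ through the origin has the equation $2x_1y_1=|y|^2-2x'\cdot y'$, so its points with $|y|\le\rho$ belong to $E_s$. Thus $A_{|x|}\chi_{E_s}(x)\gtrsim\rho^{d-1}=s^{1/d'}t^{-1/d}$. Set
$$
s(\eta)=\min(\mu_\phi(\eta),t^\kappa),\qquad f=\int_0^\infty\chi_{E_{s(\eta)}}\,d\eta.
$$
Then $\mu_f\lesssim\mu_\phi$ and, for $x\in F$,
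$$
A_{|x|}f(x)\gtrsim t^{-1/d}\int_0^\infty s(\eta)^{1/d'}\,d\eta\approx t^{-1/d}\int_0^{t^\kappa}\phi^*(s)s^{-1/d}\,ds.\qedhere
$$
\end{proof}

\begin{theorem}\label{main}
Let $X$ and $Y$ be r.i.\ spaces. If $d=2$, assume that $\overline\alpha_X<1/2$. The following are equivalent:
\begin{enumerate}[(i)]
\item $M:X\to Y$ is bounded.
\item There is $K$ such that $\|H_\Sigma\|_Y\le K\|\phi_\Sigma\|_X$ for every system $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since dilations are bounded on $X$ and $Y$, Proposition~\ref{lower} shows that (i) implies (ii). If (ii) holds, then $\Phi(f,g)\le K\|f\|_X\|g\|_{Y'}$. Proposition~\ref{upper} now gives
$$
\int g\,Mf\lesssim K\|f\|_X\|g\|_{Y'}
$$
for bounded $f,g\ge0$ with compact support; when $d=2$ we choose $\alpha>\overline\alpha_X$, so that the series converges. By monotone convergence this holds for all $f,g\ge0$. As $Y''=Y$ and $Mf\le M|f|$, we obtain (i).
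\end{proof}

We can now carry out the construction \eqref{ST}.

\begin{definition}
For an r.i.\ space $X$, let
$$
N_X(g)=\sup\Big\{\int_0^\infty H_\Sigma^*(s)g^*(s)\,ds:\ \|\phi_\Sigma\|_X\le1\Big\}.
$$
The space $\mathfrak R[M,X]$ consists of the functions $f$ for which
$$
\|f\|_{\mathfrak R[M,X]}=\sup_{g\downarrow}\frac{\int_0^\infty f^*(s)g(s)\,ds}{N_X(g)}<\infty.
$$
\end{definition}

\begin{theorem}\label{range}
Let $X$ be an r.i.\ space, with $\overline\alpha_X<1/2$ if $d=2$. The following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is bounded from $X$ into some r.i.\ space.
\item $s^{-1/d}\chi_{(0,1)}(s)\in X'$.
\end{enumerate}
In this case $\mathfrak R[M,X]$ is the r.i.\ optimal range for $M$ on $X$.
\end{theorem}

\begin{proof}
If (i) holds, Theorem~\ref{main} for the single pair $(\phi,1)$ gives $\int_0^1\phi^*(s)s^{-1/d}\,ds\lesssim\|\phi\|_X$, which is (ii). Assume (ii). If $d\ge3$, then $X\subset L^{d',1}+L^\infty$, and $M:L^{d',1}\to L^{d,\infty}$ by \cite{Lee}. If $d=2$, the index condition gives $X\subset L^u+L^\infty$ for some $u>2$. In both cases $M:X\to L^1+L^\infty$ is bounded. This proves (i) and, by Theorem~\ref{main}, shows that $N_X(\chi_{(0,1)})<\infty$.

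The functional $N_X$ is a supremum of functionals $g\mapsto\int H_\Sigma^*g^*$. It is therefore subadditive, monotone and rearrangement invariant, and it has the Fatou property. It is finite on characteristic functions of sets of finite measure, and the pair $(\chi_{(0,1)},1)$ shows that $N_X(g)\gtrsim\int_0^1g^*$. So $N_X$ is an r.i.\ norm, and its associate space $\mathfrak R[M,X]$ is an r.i.\ space.

By definition, $\|H_\Sigma\|_{\mathfrak R[M,X]}\le\|\phi_\Sigma\|_X$. Hence $M:X\to\mathfrak R[M,X]$ is bounded. If $M:X\to Y$ is bounded, then Theorem~\ref{main} gives $N_X(g)\le K\|g\|_{Y'}$, and so $\|f\|_Y\le K\|f\|_{\mathfrak R[M,X]}$.
\end{proof}

\begin{remark}
The index condition cannot simply be dropped in the plane. By Lemma~\ref{basic}(ii) and \eqref{l1}, condition (ii) of Theorem~\ref{main} holds there for $X=L^{2,1}$ and $Y=L^2$. However, a Besicovitch set example shows that $M$ is not of restricted weak type $(2,2)$ \cite{STW}. We do not treat planar spaces with $\overline\alpha_X\ge1/2$.
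\end{remark}

\section{Optimal range for Lorentz spaces}\label{s5}

Let $\mathcal I$ be the family of the intervals $(2^{-k},2^{1-k})$ and $(k,k+1)$, $k\ge1$. Given a function $h$ and $I\in\mathcal I$, we write $h_I$ for the value of $h^*$ at the left endpoint of $I$. Thus $h^*\le\sum_Ih_I\chi_I$ a.e.

\subsection{The vertex $Q_3$}

\begin{theorem}\label{thQ3}
Let $d\ge3$. Then
$$
\mathfrak R[M,L^{d',1}]=L^{d'}\cap L^{d,d'}.
$$
Moreover, $M:L^{d',r_1}\to L^{d,r_2}$ is bounded if and only if $r_1=1$ and $r_2\ge d'$. In particular, $\|M\chi_E\|_d\lesssim|E|^{1/d'}$ for every set $E$.
\end{theorem}

\begin{proof}
Let $Z$ be $L^{d'}$ or $L^{d,d'}$. Since $d'<d$ and $t_i\le1$, we have $\|\chi_{(0,t_i)}\|_Z\lesssim t_i^{1/d}$. By \eqref{ul}, Lemma~\ref{basic}(ii) and \eqref{l1},
$$
\|H_\Sigma\|_Z^{d'}\lesssim\sum_i\big(t_i^{1/d}H\phi_i(t_i)\big)^{d'}\lesssim\sum_i\|\phi_i\|_{d',1}^{d'}\le\|\phi_\Sigma\|_{d',1}^{d'}.
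$$
Theorem~\ref{main} shows that $M:L^{d',1}\to Z$ is bounded.

Conversely, suppose that $M:L^{d',1}\to Y$ is bounded, and let $h\in L^{d'}\cap L^{d,d'}$. Take finitely many intervals $I\in\mathcal I$. Put $t_I=|I|$ and $\phi_I=\Lambda\chi_{(0,s_I)}$, where $\Lambda s_I^{1/d'}=h_It_I^{1/d}$ and $\Lambda$ is so large that all $s_I\le t_I^\kappa$. Then $H\phi_I(t_I)\ge h_I$, and
$$
\|\phi_\Sigma\|_{d',1}=\Big(\sum_I\big(h_I|I|^{1/d}\big)^{d'}\Big)^{1/d'}\lesssim\|h\|_{d,d'}+\|h\|_{d'}.
$$
By Theorem~\ref{main} and the Fatou property, $h\in Y$. This identifies the optimal range. It is contained in $L^{d,r_2}$ exactly when $r_2\ge d'$. Finally, if $r_1>1$, then $L^{d',r_1}$ fails condition (ii) of Theorem~\ref{range}.
\end{proof}

\subsection{The vertex $Q_4$}

\begin{theorem}\label{thQ4}
Let $d\ge2$. For $p\le r\le q$,
$$
\mathfrak R[M,L^{p,r}]=L^{p,r}\cap L^{q,r}.
$$
Moreover, $M:L^{p,r_1}\to L^{q,r_2}$ is bounded if and only if $r_1\le r_2$, $r_1\le q$ and $r_2\ge p$.
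\end{theorem}

\begin{proof}
The upper Boyd index of $L^{p,r}$ is $1/p<1/d'$, so Theorem~\ref{main} applies in every dimension. If $p\le r\le q$, then \eqref{ul} and Lemma~\ref{basic}(ii) give
$$
\|H_\Sigma\|_{q,r}^r\lesssim\sum_i\big(t_i^{1/q}H\phi_i(t_i)\big)^r\lesssim\sum_i\|\phi_i\|_{p,r}^r\le\|\phi_\Sigma\|_{p,r}^r.
$$
Hence $M:L^{p,r}\to L^{q,r}$ is bounded. By interpolation, $M$ is also bounded on $L^{p,r}$.

Conversely, given $h\in L^{p,r}\cap L^{q,r}$, take $t_I=|I|$ and $\phi_I=h_It_I^{1/q-1/p}\chi_{(0,t_I)}$, for $I\in\mathcal I$. By Lemma~\ref{basic}(i), $H_\Sigma^*\ge h^*$. Also,
$$
\phi_\Sigma^*(s)\lesssim h^*(s/2)\max(1,s^{1/q-1/p}),
$$
so $\phi_\Sigma\in L^{p,r}$. By Theorem~\ref{main}, $h$ belongs to every r.i.\ range of $M$ on $L^{p,r}$.

The three conditions on $r_1,r_2$ say that some $r\in[p,q]$ satisfies $r_1\le r\le r_2$, so they are sufficient. For the necessity, consider systems with $\phi_k=s_k^{-1/p}\chi_{(0,s_k)}$, $N<k\le2N$, and $t_k\le s_k\le t_k^{1/2}$. Then $H\phi_k(t_k)\ge t_k^{-1/q}$. We make three choices:
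\begin{itemize}
\item $s_k=t_k=2^{-k}$ gives $N^{1/r_2}\lesssim N^{1/r_1}$;
\item $s_k=2^{-k}$, $t_k=2^{-2N}$ gives $N^{1/q}\lesssim N^{1/r_1}$;
\item $s_k=2^{-N}$, $t_k=2^{-k}$ gives $N^{1/r_2}\lesssim N^{1/p}$.
\end{itemize}
It remains to let $N\to\infty$.
\end{proof}

Outside the interval $p\le r\le q$, other spaces appear.

\begin{example}
Let $G$ be the space defined by
$$
\|h\|_G=\sup_{0<t<1}\Big(\frac1{\log(e/t)}\int_t^1h^*(s)^q\,ds\Big)^{1/q}.
$$
This is equivalent to the norm of $h^*\chi_{(0,1)}$ in the grand Lebesgue space $L^{q)}(0,1)$ \cite{FK}. We claim that
$$
\mathfrak R[M,L^{p,\infty}]=L^{p,\infty}\cap G.
$$

By interpolation, $M$ is bounded on $L^{p,\infty}$. Let $\|f\|_{p,\infty}\le1$ and $0<t<1$, and fix $d'<u<p$. Split $f=f_1+f_2+f_3$ at the heights $t^{-1/(p-u)}$ and $1$, with $f_1$ the highest part. Then
$$
\|f_1\|_u^u\lesssim t,\qquad\|f_2\|_{p,q}^q\lesssim\log(e/t),\qquad|f_3|\le1.
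$$
Thus $(Mf)^*(s)\le(Mf_2)^*(s/2)+C$ for $s\ge t$. Since $M:L^{p,q}\to L^q$, we get $\|Mf\|_G\lesssim1$.

Conversely, let $h$ have norm at most $1$ in $L^{p,\infty}\cap G$. Cut $I=(2^{-k},2^{1-k})$ into $n_k=1+\lfloor2^{-k}h_I^q\rfloor$ equal pieces. The length $t_i$ of each piece satisfies $h_I\le t_i^{-1/q}$, and $\sum_{k\le n}n_k\lesssim n$. For $\Lambda=(3/2)^m$, $m\ge0$, there are therefore $O(\Lambda)$ pieces with $\Lambda\le\log_2(1/t_i)<3\Lambda/2$. Assign to them numbers $s_i$ such that the values $\log_2(1/s_i)$ are equally spaced in $[3\Lambda/4,\Lambda]$. Then $t_i\le s_i\le t_i^{1/2}$, and $\sum_{s_i\le s}s_i\lesssim s$ for all $s>0$. Form a system with the pairs $(s_i^{-1/p}\chi_{(0,s_i)},t_i)$ and, for the intervals $I=(k,k+1)$, the pairs $(h_I\chi_{(0,1)},1)$. It satisfies $\|\phi_\Sigma\|_{p,\infty}\lesssim1$ and $H_\Sigma^*\ge h^*$. Hence $h\in\mathfrak R[M,L^{p,\infty}]$.
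\end{example}

\section{Revisiting the variation operators}\label{s6}

We finish with the operators
$$
V_\rho f(x)=\sup_{1\le t_0<\dots<t_N\le2}\Big(\sum_{k=1}^N|A_{t_k}f(x)-A_{t_{k-1}}f(x)|^\rho\Big)^{1/\rho}.
$$
For $d\ge3$, it is proved in \cite[Theorems 1.2 and 1.4]{BORSS} that
\begin{equation}\label{rwt}
V_\rho:L^{p,1}\to L^{q,\infty}\quad(\rho>p),\qquad V_\rho:L^{d',1}\to L^{d,\infty}\quad(\rho>d').
\end{equation}

\begin{theorem}
Let $d\ge3$.
\begin{enumerate}[(i)]
\item If $\rho>p$ and $p\le r\le q$, then $V_\rho:L^{p,r}\to L^{q,r}$ is bounded. In particular, $V_\rho$ is of strong type at $Q_4$.
\item If $\rho>d'$, then $V_\rho:L^{d',1}\to L^{d,d'}$ is bounded.
\end{enumerate}
For these values of $\rho$, the variation norm $Mf+V_\rho f$ thus satisfies exactly the same Lorentz estimates as $Mf$ at $Q_4$ and $Q_3$, respectively.
\end{theorem}

\begin{proof}
Choose $\rho_0<\rho$ for which the relevant estimate in \eqref{rwt} still holds, and let $\vartheta=\rho_0/\rho$. Pointwise, $V_\rho f\le(V_{\rho_0}f)^\vartheta(2Mf)^{1-\vartheta}$. Hence
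$$
\int_FV_\rho(P_\lambda f)\lesssim\Big(\int_FV_{\rho_0}(P_\lambda f)\Big)^\vartheta\Big(\int_FM(P_\lambda f)\Big)^{1-\vartheta}.
$$
The operators $P_\lambda$ are uniformly bounded on Lorentz spaces. If $|f|\le\chi_E$, then by \eqref{rwt} the first integral on the right is $O(|E|^{1/p}|F|^{1/q'})$ in case (i), and $O((|E||F|)^{1/d'})$ in case (ii). So the corresponding part of Proposition~\ref{key} holds for $V_\rho$, with $(1-\vartheta)\varepsilon$ in place of $\varepsilon$. The variation is subadditive and lower semicontinuous under pointwise convergence in $t$, so \eqref{LP} holds for $V_\rho$. Also, $V_\rho(P_0f)\lesssim\|f\|_1$. Therefore $V_\rho$ satisfies \eqref{Q4} in case (i), and \eqref{Q3} in case (ii).

By lower semicontinuity again, it is enough to consider bounded $f$. By \eqref{ul} and \eqref{l1}, it is enough to estimate $\chi_QV_\rho f$, where $Q$ is a unit cube and $f$ is supported in $5Q$.

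\textit{(i)} Let $g\ge0$ be bounded and supported in $Q$. Define $E_j$ and $F_i$ for $|f|$ and $g$ as in the proof of Proposition~\ref{upper}. For each $\nu$, put
$$
a_{\m}=v(\m)^{1/p}\sum_{j:\,\m\in\mathcal S_\nu(E_j)}2^j,\qquad b_{\n}=v(\n)^{1/q'}\sum_{i:\,\n\in\mathcal T_\nu(F_i)}2^i.
$$
Since $L$ is invertible, \eqref{Q4} and Schur's test give $\int g\,V_\rho f\lesssim\sum_\nu\|a\|_{\ell^r}\|b\|_{\ell^{r'}}$. The sum defining $a_{\m}$ is comparable to its largest term. As $r\ge p$, \eqref{vol} yields
$$
\|a\|_{\ell^r}^r\lesssim\sum_j2^{jr}\sum_{\m\in\mathcal S_\nu(E_j)}v(\m)^{r/p}\lesssim\sum_j2^{jr}|E_j|^{r/p}\lesssim\|f\|_{p,r}^r.
$$
Likewise $\|b\|_{\ell^{r'}}\lesssim\|g\|_{q',r'}$, because $r'\ge q'$. The result follows by duality.

\textit{(ii)} Since $L^{d,d'}$ is normable, we may assume that $|f|\le\chi_E$, with $E\subset5Q$. By \eqref{Q3} and Young's inequality on $\mathbb Z$,
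\begin{align*}
\|\chi_QV_\rho f\|_{d,d'}^{d'}&\lesssim\sum_{l\le0}\Big(2^{-l/d'}\sup_{F\subset Q,\ |F|\le2^l}\int_FV_\rho f\Big)^{d'}\\
&\lesssim\sum_\nu\sum_{k\in\mathbb Z}\Big(\sum_{\m\in\mathcal S_\nu(E),\ \ell(\m)=k}v(\m)^{1/d'}\Big)^{d'}.
\end{align*}
For fixed $k$, the numbers $v(\m)$ are distinct powers of $2$. The last expression is therefore at most a multiple of $\sum_\nu\sum_{\m\in\mathcal S_\nu(E)}v(\m)$, which is $O(|E|)$ by \eqref{vol}.

The final assertion follows from Theorems~\ref{thQ3} and~\ref{thQ4}.
\end{proof}

\end{document}
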